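\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\calO{\mathcal{O}}
\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\bd{\mathbf{d}}
\def\bff{\mathbf{f}}
\def\bg{\mathbf{g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prob}{P}

\title{The optimal error exponent for smooth complete intersections over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Bucur and Kedlaya approximated by an Euler product the probability that $k$ random hypersurfaces cut a smooth variety over a finite field transversally. We prove that the error is exponentially small in the least of the degrees, and we find the best possible exponent in every dimension and codimension, both with and without local conditions. The bounds are uniform in the remaining degrees, the field and its characteristic. For two surfaces of degree $d$ in projective $3$-space over $\FF_q$, the exact exponential rate is $q^{-5d/2}$.
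\end{abstract}

\section{Introduction and results}

Over a finite field, Bertini's smoothness theorem becomes a statement about densities. Poonen \cite{poonen} proved that a random hypersurface of large degree meets a smooth variety transversally with probability close to a product of local probabilities. Bucur and Kedlaya \cite{bk} extended this to several hypersurfaces and estimated the error. In this paper we determine how small that error is.

Let $X$ be a quasiprojective subscheme of $\PP^n$ over a finite field $\FF_q$ of characteristic $p$. Let $Z\subset X$ be a finite subscheme with $z=\dim_{\FF_q}H^0(Z,\calO_Z)$, and suppose that $U=X\setminus Z$ is smooth of dimension $m\ge1$. Fix $k\in\{1,\dots,m+1\}$ and positive integers $d_1\le\dots\le d_k$. Let $\bff=(f_1,\dots,f_k)$ be uniformly distributed in $S_{d_1}\times\dots\times S_{d_k}$, where $S_d$ is the space of forms of degree $d$, and let $H_{\bff}$ be its zero scheme. For a closed point $x\in U$ and a locally closed $V\subset U$, put
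\[
|x|=q^{\deg x},\qquad p_x=|x|^{-k}\bigl(1-L(|x|,m,k)\bigr),\qquad \Pi_V=\prod_{x\in V}(1-p_x),
\]
where $L(Q,m,k)=\prod_{j=0}^{k-1}(1-Q^{j-m})$ and the product $\Pi_V$ runs over closed points. Given $T\subset\bigoplus_iH^0(Z,\calO_Z(d_i))$, the error in question is
\[
\calE_{\bd}=\Prob\bigl(H_{\bff}\cap U\text{ is smooth of dimension }m-k,\ \bff|_Z\in T\bigr)-\frac{\#T}{q^{kz}}\,\Pi_U .
\]
The following is \cite[Theorem~1.2]{bk}.\footnote{The denominator $q^{kz}$ is printed there as $q^z$. Also, the bound $1-L(q,m,k)\le kq^{-m-k+1}$ used there should read $kq^{-m+k-1}$, which weakens the first exponent that the proof delivers. The statement itself is correct, since it follows from Theorem~\ref{T:main}(c).}

\begin{theorem}[Bucur--Kedlaya]\label{T:bk}
For $d_1\ge z$, with an implied constant depending only on $n$, $z$ and $\deg\overline X$,
\[
\calE_{\bd}=O\bigl((d_1-z+1)^{-(2k-1)/m}+d_k^m q^{-d_1/\max\{m+1,p\}}\bigr).
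\]
\end{theorem}

This bound saves only a power of $d_1$. It says nothing if $d_k$ is very large compared with $d_1$, or if $q$ is a very large prime. We remove all three limitations. Define
\[
(\theta,\theta_0)=\begin{cases}\bigl(\frac{m+k}2-\frac14,\ \frac{m+k}2\bigr)&\text{if }k\le m,\\[2pt] \bigl(m+\frac12,\ m+1\bigr)&\text{if }k=m+1.\end{cases}
\]

\begin{theorem}\label{T:main}
Let $\Delta$ be an upper bound for $n$, $z$, $\deg\overline U$ and the sum of the degrees of the components of $\overline U\setminus U$. Let $\epsilon>0$. The following hold for all $q$ and all $d_1\le\dots\le d_k$.
\begin{enumerate}
\item[(a)] We have $|\calE_{\bd}|\le(qd_1)^Kq^{-\theta d_1}$, where $K$ depends only on $\Delta$.
\item[(b)] If $Z=\emptyset$, then $|\calE_{\bd}|\le q^{-(\theta_0-\epsilon)d_1}$ once $d_1$ is large in terms of $\Delta,\epsilon$.
\item[(c)] Whatever the boundary of $U$, we have $|\calE_{\bd}|\le q^{-(m/2-\epsilon)d_1}$ once $d_1$ is large in terms of $n,z,\deg\overline U,\epsilon$.
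\end{enumerate}
\end{theorem}

Neither $\theta$ nor $\theta_0$ can be increased, for any values of $q,m,k$.

\begin{theorem}\label{T:sharp}
Fix $q$, $m\ge1$ and $k\in\{1,\dots,m+1\}$, and let $\bd=(d,\dots,d)$.
\begin{enumerate}
\item[(a)] Let $X=\PP^m$, and let $Z$ be the divisor $5\cdot\infty$ on a line, where $\infty$ is a rational point. Then $\limsup_{d\to\infty}q^{\theta d}\max_T|\calE_{\bd}|>0$.
\item[(b)] Let $Z=\emptyset$ and $\#T=1$. There is an open subscheme $X\subset\PP^m$ for which $\limsup_{d\to\infty}|\calE_{\bd}|^{1/d}=q^{-\theta_0}$. If $2\le k<m$, one can take $X=\PP^m$.
\end{enumerate}
\end{theorem}

Here is the heuristic behind the exponents, for $k\le m$ and equal degrees. If all the $f_i$ vanish doubly on a line at $j$ given points, then $H_{\bff}\cap U$ is singular at these points with probability about $q^{-(m-k)j}$. The double vanishing conditions become dependent at $j\approx d/2$, where their probability is about $q^{-kd}$. The product of these two numbers is $q^{-\theta_0d}$. It must be multiplied by the sum of the M\"obius function over divisors of degree $j$ on the line, which grows at most polynomially. Local conditions twist this sum by Dirichlet characters and so raise its size to $q^{j/2}$.

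The proof is an inclusion--exclusion over sets of singular points, truncated as in Brun's sieve, but according to the Hilbert function of the set. We first show that a singular point with large Hilbert function is very unlikely. For bounded $q$ this follows from Poonen's device of adding $p$-th powers \cite[Lemma~2.6]{poonen}, which Slavov \cite{slavov} had already combined with Hilbert function estimates. For large $q$ we give a different argument, in which the characteristic plays no role. The remaining dependence between points comes from curves of bounded degree. We show that only lines matter, and we evaluate their contribution using Weil's Riemann hypothesis, as one does for squarefree polynomials in progressions.

We know of no earlier improvement of Theorem~\ref{T:bk}; see \cite{bh} for a recent use of it. The closest work on error terms is that of Banerjee \cite{banerjee}, who sharpened the theorem of Vakil and Wood \cite{vw} on a single hypersurface in the Grothendieck ring of varieties. As he notes, those results do not imply point counts. The idea of locating the error on curves of low degree appears in his paper, and Lemma~\ref{L:structure} is a variant of his Cayley--Bacharach theorem.

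\section{Proofs}

Throughout, $d=d_1$, $c=\max\{m-k,0\}$, and
\[
t=\lfloor(d-z-1)/2\rfloor\ \text{ if }k\le m,\qquad t=d-z\ \text{ if }k=m+1.
\]
A quantity is \emph{bounded}, or $O(1)$, if it is bounded in terms of $n,z,\deg\overline U$ and the fixed parameters of the statement at hand. From Lemma~\ref{L:hybrid} on, it may also depend on $\Delta$. We assume that $d$ exceeds a suitable bounded quantity. We write $A\lessapprox A'$ if, for each $\epsilon>0$, we have $A\le q^{\epsilon d}A'$ for all $d$ beyond a bound that may also depend on $\epsilon$. This notation absorbs factors $(qd)^{O(1)}q^{O(\sqrt d)}$, uniformly in $q$. We write $\EE[N;\mathcal A]$ for the expectation of $N$ times the indicator of an event $\mathcal A$.

Let $Y_i\subset U$ be the locus where $f_1,\dots,f_i$ vanish and have independent differentials on $U$, with $Y_0=U$. Put
\[
\Sigma=(H_{\bff}\cap U)\setminus Y_k,\qquad \Sigma_i=(Y_{i-1}\cap H_{f_i})\setminus Y_i .
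\]
Then $\Sigma\subset\Sigma_1\cup\dots\cup\Sigma_k$, and we want the probability that $\Sigma$ is empty. Varieties are reduced, and are identified with their sets of closed points. Irreducibility refers to $\FF_q$. The degree of a set $D$ of closed points is $\deg D=\sum_{x\in D}\deg x$.

For $V\subset\PP^n$, let $h_V(s)$ be the codimension in $S_s$ of the forms vanishing on $V$, and let $\Bs_s(V)$ be the common zero locus of those forms. A finite set $D$ is \emph{$s$-independent} if $h_D(s)=\deg D$. Equivalently, each geometric point of $D$ has a \emph{separator} of degree $s$, that is, a form over $\overline{\FF}_q$ which is nonzero there and vanishes at all the others. Multiplying squares of separators by linear forms shows that forms of degree at least $2s+1$ then have uniformly distributed first-order jets on $D$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] (B\'ezout.) If $V$ has pure dimension, the components $W$ of its intersection with any hypersurfaces of degree at most $b$ satisfy $\sum\deg(W)b^{\dim W}\le\deg(V)b^{\dim V}$. Also $\#V(\FF_Q)=O(\deg(V)Q^{\dim V})$.
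\item[(F2)] A projective variety of pure dimension and degree $\delta$ is cut out by forms of degree $\delta$, scheme-theoretically at its smooth points. In particular there are $q^{O(1)}$ curves of bounded degree.
\item[(F3)] The Hilbert function of a finite set $D$ increases strictly until it reaches $\deg D$. Hence $h_D(s)\ge\min\{s+1,\deg D\}$, and a curve $C$ has $h_C(s)\ge\sum_{i=0}^s\min\{i+1,\deg C\}$. If $V$ has pure dimension $\rho$, then $\binom{s+\rho}\rho\le h_V(s)\le\deg(V)\binom{s+\rho}\rho$; the upper bound is due to Chardin \cite{chardin}.
\item[(F4)] For a positive integer $K$, we have $h_V(s)\le K^nh_V(\lfloor s/K\rfloor)$. (In general affine coordinates, take the standard monomials for a graded order, divide their exponents by $K$ and round down.)
\item[(F5)] For fixed $K,\epsilon>0$ we have $K^{\#D}=O(q^{\epsilon\deg D})$, because boundedly many points satisfy $|x|^\epsilon<K$.
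\end{enumerate}
For finite $D\subset U$ put $\pi(D)=\prod_{x\in D}p_x$. Since $p_x\le2|x|^{-m-1}$, fact (F1) gives
\begin{equation}\label{eq:rankin}
\sum_D2^{\#D}\pi(D)q^{(\deg D)/2}=\prod_{x\in U}\bigl(1+2p_x|x|^{1/2}\bigr)=O(1).
\end{equation}

The first lemma is a form of the interpolation estimates of Chardin and Philippon \cite{cp}. We include a proof.

\begin{lemma}\label{L:interp}
Over an algebraically closed field, let $\mathcal B\subset\PP^n$ be cut out by forms of degree $s\ge1$.
\begin{enumerate}
\item[(a)] If $y$ is an isolated point of $\mathcal B$, some form of degree $ns$ vanishes on $\mathcal B\setminus\{y\}$ but not at $y$.
\item[(b)] If $V$ is a union of $\rho$-dimensional components of $\mathcal B$, then $h_V(ns+s')\ge\deg(V)\binom{s'+\rho}\rho$ for $s'\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In an affine chart, choose $n$ linear combinations $g_i$ of the equations that have $y$ as an isolated zero. Let $A=\calO_y/(g_1,\dots,g_n)$. Write $g_i(\xi)-g_i(\xi')=\sum_jg_{ij}(\xi,\xi')(\xi_j-\xi_j')$ with $\deg g_{ij}<s$, and put $\Theta=\det(g_{ij})$. If $y'\ne y$ is a zero of the $g_i$, then by Cramer's rule $\Theta(y',\xi')$ annihilates each $y'_j-\xi'_j$ in $A$. One of these is a unit, so $\Theta(y',\xi')=0$ in $A$. On the other hand, $\Theta(y,\xi')$ generates the socle of the complete intersection $A$ \cite[\S2.3]{bruns}, so it is nonzero. Applying a suitable linear functional on $A$ to $\Theta(\xi,\xi')$ gives a polynomial in $\xi$ of degree less than $ns$ that separates $y$ from the other affine zeros. Homogenize it to degree $ns$.

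(b) Choose general affine coordinates. The linear space $\xi_1=\dots=\xi_\rho=0$ meets $V$ transversally in $\deg V$ points $y_a$, which are isolated in its intersection with $\mathcal B$. By (a) they have separators $u_a$ of degree $ns$. Suppose that $\sum_au_aP_a(\xi_1,\dots,\xi_\rho)$ vanishes on $V$, with polynomials $P_a$ not all zero. Choose $a$ so that $P_a$ has the least order at the origin. At $y_a$, every other term has strictly greater order than the $a$-th, which is absurd. Counting polynomials $P_a$ of degree at most $s'$ gives the claim.
\end{proof}

We can now treat the points of high degree. The point of the next lemma is that $\eta$ does not depend on $p$.

\begin{lemma}\label{L:high}
There is $\eta>0$, with $1/\eta$ bounded, such that the following holds. Fix $i$ and $f_1,\dots,f_{i-1}$, and put $b=d_i$. For any $H\ge1$, the probability that some $x\in\Sigma_i$ has $h_x(b)\ge H$ is at most $b^{O(1)}q^{-\eta H}$.
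\end{lemma}
\begin{proof}
Write $f=f_i$ and $r=m-i+1$. By (F2), $Y_{i-1}$ is covered by boundedly many open sets $Y$, each in a standard affine chart, on which a Jacobian minor $J$ of the equations is invertible. After renumbering, the coordinates $\xi_1,\dots,\xi_r$ are \'etale on $Y$, and the derivations $\partial_l=J\,\partial/\partial\xi_l$ have polynomial coefficients of degree $O(b)$. We work on one such $Y$. It is open in a locus defined in degrees at most $b$, and $\Sigma_i$ is given on it by $f=\partial_1f=\dots=\partial_rf=0$.

\emph{Step 1: bounded $q$.} Following Poonen, write $f=F+\sum_{l=1}^rg_l^p\xi_l+g_0^p$, where $F$ is uniform of degree at most $b$ and the $g_l$ are uniform of degree at most $\lfloor b/2p\rfloor$. Choose $F,g_1,\dots,g_r,g_0$ in this order, and impose in turn the equations $\partial_lf=\partial_lF+Jg_l^p=0$ and finally $f=0$. At each stage the locus cut out so far has $b^{O(1)}$ components. Call a component $V$ large if $h_V(b)\ge H$. By (F4), the next equation vanishes identically on a given large component with probability at most $q^{-H/(2p)^n}$. If this never happens, the maximal dimension of a large component drops at each of the $r+1$ stages, and none is left. This proves the lemma with $\eta=(2p)^{-n}$. We may therefore assume that $q$ exceeds a suitable bounded quantity.

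\emph{Step 2: choice of a scale.} Put $K=16n$ and $s_a=\lfloor b/K^a\rfloor$ for $1\le a\le n+1$. Given $x$, let $\rho_a$ be the dimension of $\Bs_{s_a}(x)$ at $x$. These loci increase with $a$. If $\rho_1=0$, then $x$ is $ns_1$-independent by Lemma~\ref{L:interp}, so it lies in $\Sigma_i$ with probability $|x|^{-r-1}$. By (F1), such points of degree at least $H$ contribute at most $b^{O(1)}q^{-H}$.

Otherwise $\rho_a=\rho_{a+1}=\rho\ge1$ for some $a\le n$. Let $V$ be a $\rho$-dimensional component of $\Bs_{s_a}(x)$ through $x$. Then $V$ is also a component of $\Bs_{s_{a+1}}(x)=\Bs_{s_{a+1}}(V)$, and
\[
N:=h_V(s_a)=h_x(s_a)\ge K^{-n^2}H .
\]
Lemma~\ref{L:interp}(b) gives $N\ge\deg(V)(s_a/2)^\rho/\rho!$, while (F3) gives $h_V(s_{a+1})\le\deg(V)(2s_a/K)^\rho/\rho!$. Thus
\begin{equation}\label{eq:scale}
\deg(V)b^\rho=O(N),\qquad h_V(s_{a+1})\le N/(4n).
\end{equation}

\emph{Step 3: for given $a$ and $N$ there are at most $b^{O(1)}q^{N/4}$ such $V$.} Fix $\gamma=n-\rho$ and $s=s_{a+1}$, and choose $g_1,\dots,g_\gamma\in S_s$ at random. Consider chains $\PP^n=W_0\supsetneq\dots\supsetneq W_\gamma$ in which $W_l$ is a component of $W_{l-1}\cap H_{g_l}$. There are at most $s^\gamma$ of them. If $W_{l-1}\supsetneq V$, then $W_{l-1}\not\subset\Bs_s(V)$. So $g_l$ vanishes on $V$ but not on $W_{l-1}$ with probability at least $q^{-h_V(s)}/2$. Hence each $V$ ends a chain with probability at least $2^{-n}q^{-N/4}$, and the claim follows.

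\emph{Step 4: the contribution of one $V$.} Fix $V$, one of the $b^{O(1)}$ components $W$ of $V\cap Y$, and an integer $e\le\dim W$. Call $f$ bad if $W\cap\Sigma_i$ has an $e$-dimensional component $E$ with $h_E(s_a)\ge N$. We show that $f$ is bad with probability at most $(O(1)/q)^N$. This is at most $q^{-N/2}$ for large $q$, so summing over $e,W,V,N,a$ will finish the proof.

Over $\overline{\FF}_q$, cut $W$ with $e$ hypersurfaces of degree $b$ that are general with respect to all the finitely many bad $f$. The result $W'$ has pure dimension $\rho'\le r$, and $\deg(W')b^{\rho'}=O(N)$ by (F1) and \eqref{eq:scale}. Each geometric component $E_0$ of $E$ is cut in $\deg(E_0)b^e$ distinct points, all isolated in $W'\cap\Sigma_i$. By (F1), a form of degree $s_a<b$ that vanishes at these points vanishes on $E_0$. So each bad $f$ gives at least $N!$ ordered $s_a$-independent tuples $(y_1,\dots,y_N)$ of isolated points of $W'\cap\Sigma_i$.

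Let $M=\dim S_b$, and regard $(f,y_1,\dots,y_N)$ as a point of $\mathbb A^M\times(W')^N$. Choose $\rho'+1$ general linear combinations of the operators $1,\partial_1,\dots,\partial_r$, and require that they kill $f$ at each $y_v$. Over the open set of $s_a$-independent tuples these are $(\rho'+1)N$ independent linear conditions on $f$, so the solutions have dimension $M-N$. Our points are isolated among the solutions at which the $M$ coefficients of $f$ also satisfy $\xi^q=\xi$. They remain isolated when these $M$ equations are replaced by $M-N$ general linear combinations. The number of isolated solutions is at most the corresponding intersection number on $\PP^M\times(\overline{W'})^N$ \cite[\S12.2]{fulton}, which is
\[
q^{M-N}\bigl((\rho'+1)\deg(W')\,O(b)^{\rho'}\bigr)^N=q^{M-N}O(N)^N .
\]
Dividing by $N!\,q^M$ gives the required bound.
\end{proof}

\begin{cor}\label{C:high}
For each fixed $A$ there is a bounded $B$ such that, with probability at least $1-q^{-Ad}$, we have $h_x(d_i)\le Bd$ for all $i$ and all $x\in\Sigma_i$.
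\end{cor}
\begin{proof}
Suppose that $h_x(d_i)>Bd$, and put $e=\deg x>Bd$. If $e>d_i/2$, then $h_x(d_i)\ge\max\{Bd,d_i/2\}$ and Lemma~\ref{L:high} suffices. If $e\le d_i/2$, let $l<i$ be the number of degrees smaller than $e$, and condition on $f_1,\dots,f_l$. Then $Y_l$ has at most $e^{O(1)}q^{(m-l)e}$ points of degree $e$. Each is $(e-1)$-independent, so it lies in $\Sigma_i$ with probability at most $q^{-(i-1-l)e}q^{-(m-i+2)e}$. The total is at most $\sum_{e>Bd}e^{O(1)}q^{-e}$.
\end{proof}

We turn to curves. By a \emph{curve of $U$} we mean a reduced closed subscheme of $\overline U$ of pure dimension one, possibly empty, all of whose components meet $U$. An irreducible curve $C$ is \emph{rich} for a set $\Xi\subset U$ if $\deg(\Xi\cap C)\ge(t-\sqrt d)\deg C$.

\begin{lemma}\label{L:structure}
If $\Xi\subset U$ and $h_\Xi(d)=O(d)$, there is a curve $\Gamma$ of $U$ of bounded degree, with all components rich for $\Xi$, such that $\Xi\setminus\Gamma$ is $(t-1)$-independent.
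\end{lemma}
\begin{proof}
Put $s=\lfloor d/4n\rfloor$. By (F3), $\Bs_s(\Xi)$ consists of a curve of bounded degree and isolated points. Let $\Gamma$ be the union of its rich components, which lie in $\overline U$ by B\'ezout. Let $\Gamma'$ be the union of the other one-dimensional components. The isolated points have separators of degree $ns\le t-1$, by Lemma~\ref{L:interp}. It thus suffices to show that $D=\Xi\cap\Gamma'$ is $(t-1)$-independent.

If $C$ is irreducible of bounded degree $\delta$, with normalization $\widetilde C$, then (F3) and Riemann--Roch show that $S_a$ has image of bounded codimension in $H^0(\widetilde C,\calO(a))$ for every $a$. Consequently
\begin{equation}\label{eq:curveh}
h_{D'}(a)\ge\min\{\deg D',\delta a\}-O(1)\qquad(D'\subset C).
\end{equation}
For each component $C$ of $\Gamma'$, there is a form of bounded degree that vanishes on the other components but not on $C$. Multiplying by these forms and using \eqref{eq:curveh}, we get $h_D(a)\ge\deg D-O(1)$ for some $a=t-\sqrt d+O(1)$. The claim follows from the strict growth in (F3).
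\end{proof}

Let $C$ be an irreducible curve of $U$ of bounded degree $\delta$, and write $j^*=\min\{j,\delta d\}$. On $\widetilde C$, a line bundle of degree $a$ has $h^0=\max\{a,0\}+O(1)$, and $h^0=0$ if $a<0$. Hence $C$ has at most $q^{j+O(1)}$ subsets of degree $j$. Next let $\mathcal V$ be a vector bundle on $\widetilde C$ filtered by $r$ line bundles of degree at least $\delta d-O(1)$, and let $E$ be an effective divisor of degree $j$. For a uniformly random section $v$ of $\mathcal V$,
\begin{equation}\label{eq:bundle}
\Prob(v=0)\le q^{-r\delta d+O(1)},\qquad \Prob(v\ne0,\ v|_E=0)\le q^{-j-(r-1)j^*+O(1)} .
\end{equation}
Indeed, twisting by $-E$ lowers $h^0$ of each graded piece by at least $j^*-O(1)$, and the second event is empty unless some piece has degree at least $j$. The same bounds hold when $v$ is uniform in a subspace of bounded codimension.

By (F2) we can choose forms $\phi_1,\dots,\phi_{m-1}$ of degree $\delta$ vanishing on $C$ which, together with $n-m$ equations of $\overline U$, have a Jacobian minor $J$ of bounded degree that is not identically zero on $C$. Put $C'=C\cap U\cap\{J\ne0\}$. If $f\in S_a$ vanishes on $C$, then $J\,df=\sum_l\nu_l(f)\,d\phi_l$ in $\Omega_U|_{C'}$. By Cramer's rule, this defines a linear map
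\[
\nu:\{f\in S_a:f|_C=0\}\to H^0(\widetilde C,\mathcal N(a)),\qquad \mathcal N=\calO(\deg J-\delta)^{\oplus(m-1)} .
\]
Evaluating it on the forms $\sum\phi_lg_l$ shows that its image has bounded codimension. We abbreviate $C\cap U\subset\Sigma$ to $C\subset\Sigma$.

\begin{lemma}\label{L:curve}
Let $D\subset C\cap U$ have degree $j$. For some $\kappa=O(1)^{\#D}q^{O(1)}$ and some bounded $B'$, we have:
\begin{enumerate}
\item[(a)] $\Prob(D\subset\Sigma,\ \bff|_C\ne0)\le\kappa q^{-j-mj^*}$;
\item[(b)] $\Prob(D\subset\Sigma,\ \bff|_C=0,\ C\not\subset\Sigma)\le\kappa q^{-k\delta d-j-(c-1)j^*}$, and this event is empty if $c=0$;
\item[(c)] $\Prob(C\subset\Sigma)\le q^{-(k+c)\delta d+O(1)}$;
\item[(d)] $\Prob(\Sigma\cap C\text{ has a point of degree}>B'd)\le q^{-m\delta d+O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $D\subset C'$, since this changes $j$ by $O(1)$.

(a) For $k=m+1$ this is \eqref{eq:bundle}, so let $k\le m$. Fix the set $D_2\subset D$ on which $\bff|_C$ vanishes at least doubly, and let $j_2$ be its degree. The resulting condition on $\bff|_C$ has probability at most $q^{-j-j_2-(k-1)j^*+O(1)}$. Replace each $f_i$ by $f_i+\sum_l\phi_lg_{il}$, with independent uniform $g_{il}$, and condition on the original $\bff$. At $x\in D$, the $k\times m$ matrix $d\bff(x)$ has a fixed tangential column, followed by $m-1$ columns whose entries are translates of the $g_{il}(x)$. Choose the $g_{il}$ column by column.

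If $x\in\Sigma$, at least $c+1$ of these $m-1$ columns fail to raise the rank, or at least $c$ if $x\in D_2$. Such a column lies in a hyperplane that we may select using only the earlier columns. So the last entry occurring in the equation of that hyperplane has a value forced by earlier entries. Let $D_{il}$ be the set of points at which entry $(i,l)$ is forced in this way. There are $O(1)^{\#D}$ choices for these sets, and $\sum\deg D_{il}\ge(c+1)j-j_2$. By \eqref{eq:curveh}, the form $g_{il}$ takes the forced values with conditional probability at most $q^{-(j^*/j)\deg D_{il}+O(1)}$. The product of these probabilities is at most $q^{-(c+1)j^*+j_2+O(1)}$, which proves (a).

(b), (c) Let $i\le m$, and condition on the vanishing of $f_1,\dots,f_i$ on $C$. Fix $f_1,\dots,f_{i-1}$, and suppose that their images under $\nu$ are generically independent. Let $\mathcal K$ be the saturation of the image of $\bigoplus_{l<i}\calO(-d_l)\to\mathcal N$, and put $\mathcal Q=\mathcal N/\mathcal K$. Since $d_l\le d_i$ for $l<i$, we have $h^1(\mathcal K(d_i))=O(1)$. So the image $v_i$ of $\nu(f_i)$ is uniform in a subspace of bounded codimension in $H^0(\mathcal Q(d_i))$. Saturating the images of the partial sums of $\mathcal N$ filters $\mathcal Q$ by $m-i$ line bundles of degree at least $-O(1)$. Thus \eqref{eq:bundle} applies to $v_i$.

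If $\Sigma_i\cap C$ is infinite, then $i\le m$, we are in the above situation, and $v_i=0$. Therefore
\begin{equation}\label{eq:infinite}
\Prob(\Sigma_i\cap C\text{ is infinite})\le q^{-i\delta d-(m-i)\delta d+O(1)}=q^{-m\delta d+O(1)} .
\end{equation}
Together with $\Prob(\bff|_C=0)\le q^{-k\delta d+O(1)}$, this gives (c). In the event of (b), we have $k<m$ and every $v_i$ is nonzero. Moreover $v_i$ vanishes on $D\cap\Sigma_i$, whose degree we call $j_i$. Sum over the partitions of $D$, and apply \eqref{eq:bundle} for $i=1,\dots,k$ in turn. Since $m-i-1\ge c-1\ge0$ and $\sum j_i^*\ge j^*$, we obtain (b).

(d) Apply Corollary~\ref{C:high} with $A=m\delta$, and take $B'\ge B$. Outside the exceptional event of that corollary, a point $x\in\Sigma_i\cap C$ of degree greater than $B'd$ forces $d_i\le Bd$, by (F3). The locus where $f_1,\dots,f_i$ vanish with dependent differentials is then cut out in $U$ by forms of degree $O(d)$. It contains $x$, so by B\'ezout it contains $C\cap U$ if $B'$ is large. Now apply \eqref{eq:infinite} to $\Sigma_1,\dots,\Sigma_i$.
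\end{proof}

For $\sqrt d<s\le d$, let $N_{C,s}$ be zero if $\deg(\Sigma\cap C)<\delta(s-\sqrt d)$. Otherwise let it be the number of subsets of $\Sigma\cap C$ of degree at most $\delta(s+1)$.

\begin{cor}\label{C:curve}
We have
\[
\EE[N_{C,s};\,\bff|_C\ne0]\lessapprox q^{-m\delta s},\qquad \EE[N_{C,s};\,\bff|_C=0]\lessapprox q^{-k\delta d-(c-1)\delta s}.
\]
If $\Gamma$ is a curve of $U$ of bounded degree and $C$ runs over its components, then $\EE\prod_CN_{C,t}\lessapprox q^{-mt\deg\Gamma}$.
\end{cor}
\begin{proof}
If $C\subset\Sigma$, use $N_{C,s}\le q^{\delta s+O(1)}$ and Lemma~\ref{L:curve}(c). Otherwise let $\Sigma'$ be the set of points of $\Sigma\cap C$ of degree at most $B'd$, where we take $B'\ge2\delta$. Suppose that $\deg\Sigma'\ge\delta(s-\sqrt d)$. Then each set counted by $N_{C,s}$ lies in some $D\subset\Sigma'$ with $\delta(s-\sqrt d)\le\deg D=O(d)$. As $O(1)^{\#D}\lessapprox1$ by (F5), it is enough to sum parts (a) and (b) of the lemma over these $D$. In the remaining case $N_{C,s}\lessapprox1$, and $N_{C,s}$ vanishes outside the event in part (d). This proves the first two bounds. They imply $\EE N_{C,t}\lessapprox q^{-m\delta t}$, because $kd+(c-1)t\ge mt$.

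Let $V_C(a)$ be the quotient of $S_a$ by the forms with $f|_C=0$ and $\nu(f)=0$. It has dimension $m\delta a+O(1)$, and $\Sigma\cap C$ depends only on the images of the $f_i$ in $V_C(d_i)$. Take a form of bounded degree vanishing on the other components of $\Gamma$ but not on $C$. Multiplication by its square is injective on $V_C$, and is zero for the other components. So $S_a\to\bigoplus_CV_C(a)$ has cokernel of bounded dimension, and $\EE\prod N_{C,t}\le q^{O(1)}\prod\EE N_{C,t}$.
\end{proof}

Let $I(\Xi)$ be the number of $t$-independent subsets of $\Xi$. Such a subset $D$ of $U$ satisfies $\Prob(D\subset\Sigma)=\pi(D)$; when $k=m+1$, only the values of $\bff$ on $D$ are involved.

\begin{lemma}\label{L:tail}
There is a bounded $B$ with $\EE[I(\Sigma);\,h_\Sigma(d)>Bd]=O(q^{-4md})$.
\end{lemma}
\begin{proof}
Subsets of degree greater than $8md$ contribute $O(q^{-4md})$, by \eqref{eq:rankin}. There are $q^{O(d)}$ other subsets of $U$. So it suffices to show, for any fixed $A$, that $\Prob(h_\Sigma(d)>Bd)=O(q^{-Ad})$ when $B$ is large.

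By Corollary~\ref{C:high} we may assume that $h_x(d)=O(d)$ for all $x\in\Sigma$. If $h_\Sigma(d)>Bd$, adding one point at a time gives $D\subset\Sigma$ with $Bd<h_D(d)=O(d)$. The curve $\Gamma$ attached to $D$ by Lemma~\ref{L:structure} satisfies $Bd<(d+1)\deg\Gamma+\deg(D\setminus\Gamma)$. So either $\Sigma$ contains a $t$-independent set of degree at least $Bd/2$, or $\deg\Gamma\ge B/3$. The first event has probability $O(q^{-Bd/4})$ by \eqref{eq:rankin}. The second has probability $\lessapprox q^{-mtB/3}$ by Corollary~\ref{C:curve} and (F2).
\end{proof}

We now carry out the sieve. Fix $\tau\in\bigoplus_iH^0(Z,\calO_Z(d_i))$, and let $\Prob_\tau,\EE_\tau$ denote conditioning on $\bff|_Z=\tau$. This event has probability $q^{-kz}$, so all our upper bounds survive the conditioning up to a factor $q^{O(1)}$. The letter $\ell$ runs over the lines that are curves of $U$.

\begin{lemma}\label{L:sieve}
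There are numbers $\omega_\ell=\Pi_{U\setminus\ell}+O(q^{-t/2})$ such that
\[
\Bigl|\Prob_\tau(\Sigma=\emptyset)-\Pi_U-\sum_\ell\omega_\ell\bigl(\Prob_\tau(\Sigma\cap\ell=\emptyset)-\Pi_{\ell\cap U}\bigr)\Bigr|\lessapprox q^{-2mt}.
\]
If $U$ has no curve of degree $2$, the right side may be replaced by $q^{-3mt}$.
\end{lemma}
\begin{proof}
For $\Xi\subset U$, let $\iota(\Xi)$ be $1$ if $\Xi$ is empty and $0$ otherwise. Let $\mu_s(\Xi)$ be the sum of $(-1)^{\#D}$ over the $s$-independent $D\subset\Xi$, so that $\mu_s(\Xi)=\iota(\Xi)$ if $\Xi$ is $s$-independent. Put
\[
R(\Xi)=\iota(\Xi)-\mu_t(\Xi)-\sum_\ell\bigl(\iota(\Xi\cap\ell)-\mu_t(\Xi\cap\ell)\bigr)\mu_{t-1}(\Xi\setminus\ell).
\]
If $D\setminus\ell$ is $(t-1)$-independent, then $D$ is $t$-independent exactly when $D\cap\ell$ is; to see this, multiply separators by linear forms vanishing on $\ell$. This has two consequences. First, $|R(\Xi)|\le q^{O(1)}I(\Xi)$. Second, $R(\Xi)=0$ if $\Xi\setminus\ell$ is $(t-1)$-independent for some $\ell$. Indeed, in that case $\mu_t(\Xi)=\mu_t(\Xi\cap\ell)\iota(\Xi\setminus\ell)$, and the terms from other lines vanish. Clearly $R(\Xi)=0$ also if $\Xi$ itself is $(t-1)$-independent.

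So if $R(\Sigma)\ne0$ and $h_\Sigma(d)\le Bd$, the curve $\Gamma$ of Lemma~\ref{L:structure} has degree at least $2$. In this case $I(\Sigma)\le2^{\#(\Sigma\setminus\Gamma)}\prod_CN_{C,t}$, and $\deg(\Sigma\setminus\Gamma)\le Bd$. By (F5), Corollary~\ref{C:curve} and Lemma~\ref{L:tail}, we get $\EE_\tau|R(\Sigma)|\lessapprox q^{-2mt}$.

Let $\Sigma^*$ contain each $x\in U$ independently with probability $p_x$; it is almost surely finite. Then $\EE|R(\Sigma^*)|\le q^{O(1)}\sum2^{\#D}\pi(D)$, summed over the $D$ with $R(D)\ne0$. By \eqref{eq:rankin} we may restrict to $\deg D\le8md$. Each such $D$ has $\deg(D\cap\Gamma)\ge(t-\sqrt d)\deg\Gamma-O(1)$ for some curve $\Gamma$ of bounded degree at least $2$. Summing over $D\cap\Gamma$ directly, and over $D\setminus\Gamma$ by \eqref{eq:rankin}, gives $\EE|R(\Sigma^*)|\lessapprox q^{-2mt}$. Both estimates improve to $q^{-3mt}$ if $\deg\Gamma=2$ is impossible.

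Finally, multiply separators by a form of degree $z$ vanishing on $Z$. By the choice of $t$, this shows that $\Prob_\tau(D\subset\Sigma)=\pi(D)$ for $t$-independent $D$. If $D\subset U\setminus\ell$ is $(t-1)$-independent, its points have separators of degree $t$ vanishing on $\ell$, so the same equality holds after conditioning on $\Sigma\cap\ell$. Hence the expression in the lemma is $|\EE_\tau R(\Sigma)-\EE R(\Sigma^*)|$, with $\omega_\ell=\EE\mu_{t-1}(\Sigma^*\setminus\ell)$. The estimate for $\omega_\ell$ follows from (F3) and \eqref{eq:rankin}.
\end{proof}

It remains to study one line $\ell$. Put $\bg=\bff|_\ell$, and for $x\in\ell\cap U$ put
\[
\alpha_x=1-L(|x|,m-1,k-1),\qquad \beta_x=(1-\alpha_x)|x|^{-c}.
\]
Let $\gamma_x$ be $0$, $\alpha_x$ or $\alpha_x+\beta_x$ according as $\bg$ vanishes at $x$ to order $0$, $1$ or at least $2$. This is the probability of a singularity at $x$ when the normal derivatives there are uniform. In particular $p_x=\alpha_x|x|^{-k}+\beta_x|x|^{-2k}$. If $k=m+1$, then $\alpha_x=1$ and $\beta_x=0$. If $k\le m$, then $\alpha_x\le|x|^{-c}/(|x|-1)$. Define
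\[
w_\ell(\bg)=\prod_{x\in\ell\cap U}(1-\gamma_x).
\]
From now on we use that $\ell\setminus U$ has degree at most $\Delta$. In particular $w_\ell(0)=0$ if $c\le1$.

\begin{lemma}\label{L:hybrid}
We have $|\Prob_\tau(\Sigma\cap\ell=\emptyset)-\EE_\tau w_\ell(\bg)|\lessapprox q^{-\theta_0d}$.
\end{lemma}
\begin{proof}
For $k=m+1$ the difference is zero, so let $k\le m$. Let $D\subset\ell\cap U$ have degree at most $d-z$. Consider products of a separator for $D$, a linear form vanishing on $\ell$ and a form of degree $z$ vanishing on $Z$. They show that the normal derivatives on $D$ are uniform given $\tau$ and $\bg$. Hence
\begin{equation}\label{eq:normal}
\Prob_\tau(D\subset\Sigma\mid\bg)=\gamma(D):=\prod_{x\in D}\gamma_x\qquad(\deg D\le d-z).
\end{equation}
Truncating inclusion--exclusion at degree $d-z$, we obtain
\[
|\Prob_\tau(\Sigma\cap\ell=\emptyset\mid\bg)-w_\ell(\bg)|\le\EE_\tau[N_{\ell,d-z-1}\mid\bg]+\sum_{\deg D>d-z}\gamma(D).
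\]
If $\deg D=j>d-z$, summing over the sets of double zeros and using \eqref{eq:bundle} gives
\[
\EE_\tau[\gamma(D);\,\bg\ne0]\le4^{\#D}q^{-(c+2)j-(k-1)d+O(1)}.
\]
With Corollary~\ref{C:curve}, this shows that $\bg\ne0$ contributes $\lessapprox q^{-md}\le q^{-\theta_0d}$.

Now consider $\bg=0$. If $c\ge2$, the same corollary and the bound $\gamma_x\le2|x|^{-c}$ give a contribution $\lessapprox q^{-(m-1)d}\le q^{-\theta_0d}$. If $c=0$, both quantities being compared vanish. If $c=1$, we must bound the probability that $\bg=0$ and $\Sigma\cap\ell=\emptyset$. In that event $\det(\nu_l(f_i))$ is a nonzero section of a line bundle of degree $O(d_k)$, whose zeros lie in a fixed set of bounded degree. There are at most $qd_k^{O(1)}$ such sections. Given $\bg=0$, each occurs with probability at most $q^{-d+O(1)}$, since an entry with nonzero cofactor is determined by the other entries. As $\Prob(\bg=0)\le q^{-d_1-\dots-d_k}$, the contribution is $\lessapprox q^{-(k+1)d}=q^{-md}$.
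\end{proof}

Let $\mathfrak m$ be the divisor $Z\cap\ell$ on $\ell$, and let $\Pic_{\mathfrak m}$ be its ray class group. This has at most $q^z$ classes of each degree, and only one if $\deg\mathfrak m\le1$. For a unitary character $\chi$ of $\Pic_{\mathfrak m}$, write $v_x=\chi(x)u^{\deg x}$ and
\[
\calL(u,\chi)=\prod_{x\in\ell\cap U}(1-v_x)^{-1},\qquad F_\chi(u)=\prod_{x\in\ell\cap U}(1-\alpha_xv_x-\beta_xv_x^2)=\sum_E\lambda(E)\chi(E)u^{\deg E}.
\]
Here $E$ runs over effective divisors on $\ell\cap U$, and $\lambda$ is defined by expanding the product. If $k=m+1$, then $F_\chi=1/\calL(u,\chi)$. If $k\le m$, then
\begin{equation}\label{eq:factor}
F_\chi(u)=\frac{G_\chi(u)}{\calL(q^{-c}u^2,\chi^2)},\qquad G_\chi(u)=\prod_x\Bigl(1+\alpha_x\frac{|x|^{-c}v_x^2-v_x}{1-|x|^{-c}v_x^2}\Bigr).
\end{equation}
For fixed $\epsilon>0$ and $|u|\le q^{c/2-\epsilon}$, the factors of $G_\chi$ are $1+O(|x|^{-1-\epsilon})$. So $G_\chi$ converges absolutely and is bounded there.

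\begin{lemma}\label{L:line}
We have $|\EE_\tau w_\ell(\bg)-\Pi_{\ell\cap U}|\le(qd)^{O(1)}q^{-\theta d}$. If $\deg\mathfrak m\le1$, the left side is $\lessapprox q^{-\theta_0d}$.
\end{lemma}
\begin{proof}
By Weil's theorem \cite[Chapter~9]{rosen}, $1/\calL(u,\chi)$ is a rational function of bounded degree, whose inverse zeros have modulus at most $q$ and whose inverse poles have modulus at most $q^{1/2}$. The latter have modulus $1$ if $\chi$ is trivial in degree zero. For a class $\mathfrak c$ of degree $j$, put $\Lambda(\mathfrak c)=\sum_{E\in\mathfrak c}\lambda(E)$. The formulas for $F_\chi$ and orthogonality of characters give
\[
|\Lambda(\mathfrak c)|\le(q(j+1))^{O(1)}q^{-\sigma j},\qquad\sigma=\theta-k .
\]
If $\deg\mathfrak m\le1$, this holds also with $\sigma=\theta_0-k-\epsilon$, for fixed $\epsilon\in(0,1/4)$. In both cases $\sigma>0$ if $c\ge1$, and $-1<\sigma<0$ if $c=0$.

Given $\tau$, each $g_i$ is uniform among the sections of $\calO_\ell(d_i)$ with a prescribed restriction to $\mathfrak m$. (The ideal of $Z$ is generated in bounded degree, so in large degree it surjects onto the ideal of $\mathfrak m$ in $\ell$.) Hence the probability $\psi(E)$ that $\bg$ is nonzero and vanishes on $E$ depends only on the class of $E$. Put $P_0=\Prob_\tau(\bg=0)\le q^{-kd+O(1)}$ and $j=\deg E$. Then $\psi(E)=q^{-kj}-P_0$ for $j\le d-z$, and $\psi(E)\le q^{-j-(k-1)d+O(1)}$ for $j>d-z$, by \eqref{eq:bundle}. We have $\EE_\tau w_\ell=\sum\Lambda(\mathfrak c)\psi(\mathfrak c)+P_0w_\ell(0)$ and $\Pi_{\ell\cap U}=F_1(q^{-k})$. Their difference is
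\[
\sum_{\deg\mathfrak c>d-z}\Lambda(\mathfrak c)\bigl(\psi(\mathfrak c)-q^{-k\deg\mathfrak c}\bigr)+P_0\Bigl(w_\ell(0)-\sum_{\deg\mathfrak c\le d-z}\Lambda(\mathfrak c)\Bigr).
\]
The first sum has modulus at most $(qd)^{O(1)}q^{-(k+\sigma)d}$, since $\sigma>-1$. The second term satisfies the same bound. For $c=0$, this is because $w_\ell(0)=0$ and $\sigma<0$. For $c\ge1$, it is because $\sigma>0$ and $\sum_{\mathfrak c}\Lambda(\mathfrak c)=\lim_{u\to1^-}F_1(u)=w_\ell(0)$, by monotone convergence of the Euler product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For bounded $d$, part (a) is trivial once $K$ is large. For large $d$,
\[
\calE_{\bd}=q^{-kz}\sum_{\tau\in T}\bigl(\Prob_\tau(\Sigma=\emptyset)-\Pi_U\bigr).
\]
There are $q^{O(1)}$ lines, $q^{-2mt}\lessapprox q^{-\theta_0d}$, and $\theta<\theta_0$. So (a) and (b) follow from Lemmas~\ref{L:sieve}, \ref{L:hybrid} and~\ref{L:line}. For (c), truncated inclusion--exclusion and Corollary~\ref{C:curve} give
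\[
|\Prob_\tau(\Sigma\cap\ell=\emptyset)-\Pi_{\ell\cap U}|\le\EE_\tau N_{\ell,t}+\sum_{D\subset\ell\cap U,\ \deg D>t}\pi(D)\lessapprox q^{-mt}.
\]
We conclude by Lemma~\ref{L:sieve}, whose proof did not involve the boundary of $U$.
\end{proof}

\section{Optimality of the exponents}

In this section $q$ and $X$ are fixed and all the degrees equal $d$. In each example we show that a smaller error would remove a singularity of $F_\chi$.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
Let $\ell$ be the line containing $Z$. Every other line meets $Z$ in degree at most $1$. If the assertion fails, Lemmas~\ref{L:sieve}--\ref{L:line} therefore give $\EE_\tau w_\ell=\Pi_{\ell\cap U}+o(q^{-\theta d})$, uniformly in $\tau$.

The degree zero part of $\Pic_{\mathfrak m}$ is $(\FF_q[\varpi]/\varpi^5)^\times/\FF_q^\times$, in which $(1+\varpi^2)^2\ne1$. Choose a unitary character $\chi$ that is nontrivial on this element. Both $\chi$ and $\chi^2$ have conductor of degree at least $3$. By Weil's theorem, $\calL(u,\chi)$ and $\calL(u,\chi^2)$ are nonconstant polynomials with all zeros on $|u|=q^{-1/2}$.

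Put $\chi(g_1)=\chi(\operatorname{div}g_1)$ if $g_1(\infty)\ne0$, and $\chi(g_1)=0$ otherwise. For large $d$ this is a function of $\tau$ with mean zero. Hence
\[
A_d:=\sum_{\bg}w_\ell(\bg)\chi(g_1)=o\bigl(q^{(k-\theta)d}\bigr),
\]
where $\bg$ runs over $k$-tuples of binary forms of degree $d$. So $\sum A_du^d$ has no pole on $|u|=q^{\theta-k}$. Expanding $w_\ell(\bg)$ over the divisors $E$ on which $\bg$ vanishes, we find
\[
\sum_{d\ge0}A_du^d=(q-1)q^{k-1}F_\chi(u)\,\calL(q^{k-1}u,\chi).
\]
The last factor vanishes only on $|u|=q^{1/2-k}$, which is a different circle. It remains to show that $F_\chi$ does have a pole on $|u|=q^{\theta-k}$. For $k=m+1$ this is clear. For $k\le m$, by \eqref{eq:factor} it suffices to check that no Euler factor vanishes on this circle. There $|v_x|=|x|^{c/2-1/4}$. With $y=|x|^{-c/2-1/4}$, the bound $\alpha_x\le|x|^{-c}$ gives
\[
|\alpha_xv_x+\beta_xv_x^2|\le|x|^{-1/2}+\alpha_x\bigl(|x|^{c/2-1/4}-|x|^{-1/2}\bigr)\le2^{-1/2}+y-y^2<1 .\qedhere
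\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
Fix a line $\ell\subset\PP^m$. If $2\le k<m$, take $X=\PP^m$. Otherwise remove from $\PP^m$ the finitely many irreducible curves of degree at most $2$ other than $\ell$, as well as a finite subset of $\ell$ to be chosen below. In the first case all lines contribute equally to Lemma~\ref{L:sieve}, and $m>\theta_0$. In the second case $\ell$ is the only line and $X$ has no curve of degree $2$. In both cases the error in that lemma is $O(q^{-(\theta_0+\eta)d})$ for some $\eta>0$.

We claim that the same is true of the error in Lemma~\ref{L:hybrid}. By \eqref{eq:normal}, nonzero $\bg$ contribute nothing to it, and neither does $\bg=0$ if $c=0$. So let $\bg=0$ and $k<m$. The normal derivatives of the $f_i$ are then independent uniform sections of $\calO_\ell(d-1)^{\oplus(m-1)}$. If $k=1$, M\"obius inversion shows that this section has no zero on $\ell\cap X$ with probability $w_\ell(0)+O(d^{O(1)}q^{-(m-1)d})$, because the coefficients of $1/\calL(u,1)$ grow polynomially. The contribution to the error is then $O(d^{O(1)}q^{-md})$, which suffices.

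If $2\le k<m$, suppose that the first $i-1$ sections are everywhere independent. They span a trivial subbundle, which has no $H^1$. So the image of the $i$-th section in the quotient bundle is uniform. This quotient is a sum of $m-i$ line bundles of degree at least $d-1$. Since $1/\calL(u,1)=(1-u)(1-qu)$, M\"obius inversion shows that the image vanishes nowhere with probability exactly $1/\calL(q^{i-m},1)$. The product of these numbers over $i\le k$ is $\prod_xL(|x|,m-1,k)=w_\ell(0)$. This proves the claim.

Put $A_d=q^{k(d+1)}(\EE w_\ell-\Pi_{\ell\cap X})$. Expanding $w_\ell$ over divisors gives
\[
\sum_{d\ge0}A_du^d=\frac{(q^k-1)F_1(u)}{(1-u)(1-q^ku)}+\frac{w_\ell(0)}{1-u}-\frac{q^k\Pi_{\ell\cap X}}{1-q^ku}.
\]
Note that $\theta_0-k=c/2$. If $\limsup|\calE_{\bd}|^{1/d}<q^{-\theta_0}$, it follows that $F_1$ is holomorphic on a disc of radius greater than $q^{c/2}$.

The Euler factor $1-\alpha_xv-\beta_xv^2$ equals $\alpha_x(1-|x|^{c/2})$ at $v=|x|^{c/2}$. If $2\le k<m$, this is negative, so the factor has a root in $(0,|x|^{c/2})$. By \eqref{eq:factor}, each point $x$ then gives $\deg x$ distinct zeros of $F_1$ in $|u|<q^{c/2}$. Thus $F_1$ has infinitely many zeros there, a contradiction. If $k\in\{1,m,m+1\}$, every Euler factor vanishes at $u=q^{c/2}$. If $F_1$ is holomorphic on a larger disc, removing enough points of $\ell$ from $X$ therefore creates a pole at $q^{c/2}$. So for a suitable choice of the finite subset we again have a contradiction. The reverse inequality is Theorem~\ref{T:main}(b).
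\end{proof}

\section{Further remarks}

Bucur and Kedlaya deduce from Theorem~\ref{T:bk} a central limit theorem for rational points, valid when $q$ and the degrees grow at compatible rates. They suggest that the restriction on the rates is not intrinsic. The uniformity of Theorem~\ref{T:main} confirms this.

\begin{cor}
Fix $n$, $m$ and $k\le m$. Consider a sequence of triples $(q,X,\bd)$, with $X\subset\PP^n$ smooth of dimension $m$ over $\FF_q$ and $\deg\overline X$ bounded. Suppose that $q$, $d_1$ and $N=q^{-k}\#X(\FF_q)$ tend to infinity, at any rates. Choose $\bff$ uniformly among those for which $H_{\bff}\cap X$ is smooth of dimension $m-k$. Then $(\#(H_{\bff}\cap X)(\FF_q)-N)/\sqrt N$ converges in distribution to a standard Gaussian.
\end{cor}
\begin{proof}
We have $\Pi_X=1-O(1/q)$, so by Theorem~\ref{T:main}(c) the probability of smoothness tends to $1$. We may therefore drop that condition. The events $\bff(x)=0$, for $x\in X(\FF_q)$, then have probability $q^{-k}$, and any $d_1+1$ of them are independent. So each fixed moment eventually equals that of a binomial distribution, and the method of moments applies.
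\end{proof}

The exponents in Theorem~\ref{T:main}(a) and (b) are optimal as bounds in terms of $d_1$ that hold for all $X$; particular varieties may do better. We have not determined the best constant $K$ in (a), the size of the subexponential factor in (b), or the best exponent in (c).

\end{document}
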